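\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\En}{\mathscr E}
\newcommand{\el}{\underline{\mathfrak e}}
\newcommand{\eu}{\overline{\mathfrak e}}
\newcommand{\al}{\underline\alpha}
\newcommand{\au}{\overline\alpha}
\newcommand{\lip}{\operatorname{Lip}(\sigma)}
\renewcommand{\Re}{\operatorname{Re}}

\title{Noise excitation on LCA groups:\\ exact rates and a complete classification}
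\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\mathscr Lu+\lambda\sigma(u)\xi$ on a locally compact Abelian group $G$, with $\mathscr L$ a L\'evy generator and $\xi$ a space--time white noise. Khoshnevisan and Kim showed that, as $\lambda\to\infty$, the excitation index of the energy is $2$ on discrete groups and at least $4$ on a large class of connected groups.

We determine, for every $G$, all the pairs of lower and upper excitation indices that occur. On totally disconnected groups the answer is arithmetic: whether an index between $2$ and $4$ is possible depends on how sparse the primes are that divide the order of a compact open subgroup. The classification holds for every moment of order $k>1$, and $\sigma$ need only grow linearly at infinity. We also find the exact rate of the second moment, and answer a question of Khoshnevisan and Kim about bounded $\sigma$.
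\end{abstract}

\section{An informal introduction}

The subject of this paper is the stochastic heat equation
\begin{equation}\tag{SHE}\label{SHE}
\frac{\partial}{\partial t}u=\mathscr Lu+\lambda\sigma(u)\xi
\end{equation}
on a locally compact Hausdorff Abelian (LCA) group $G$. The operator $\mathscr L$ generates a L\'evy process on $G$, the function $\sigma$ is Lipschitz, and $\xi$ is white in space and time. We fix $t>0$ and ask how fast the moments of $\|u_t\|_{L^2(G)}$ grow with the noise level $\lambda$. If they grow roughly as $\exp(\lambda^\theta)$, then $\theta$ is called the excitation index.

Khoshnevisan and Kim \cite{KK} discovered that the topology of $G$ restricts $\theta$. Under the cone condition $\inf_{z\ne0}|\sigma(z)/z|>0$, their theorems give $\theta=2$ when $G$ is discrete. They give $\theta\ge4$ when $G$ is connected and either noncompact, or metrizable and nontrivial. Stable processes on $\R$ attain every value in $[4,\infty)$. This near-dichotomy leaves open which indices a given group supports, and whether the interval $(2,4)$ is ever visited.

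Later work has mostly concerned Euclidean domains. Foondun and Joseph \cite{FJ} used renewal inequalities to obtain the index $4$ on an interval, improving on \cite{KK2}. Xie \cite{Xie} extended this to moments of order at least $2$, and Foondun, Liu and Omaba \cite{FLO} treated fractional Laplacians with colored noise. For the related problem in which $t\to\infty$, Foondun and Khoshnevisan \cite{FK} bounded Lyapunov exponents on $\R$ by means of the function $\Upsilon^{-1}$ that we use below. They also considered $\sigma$ that grows linearly only at infinity, for large initial data. Recently Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK} bounded the Lyapunov exponents of all orders $k>1$ for linear $\sigma$, under sub-Gaussian heat kernel estimates. No such estimates are available on a general LCA group.

We settle the classification problem. Equation \eqref{SHE} can be posed only on metrizable groups of dimension $0$ or $1$, and on those groups the possible indices are as follows.
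\begin{itemize}
\item On a discrete group, only $2$.
\item On a group of dimension $1$, exactly $[4,\infty]$.
\item On a nondiscrete group of dimension $0$, exactly $[2,\infty]$ if $\kappa(G)=1$, and exactly $\{2\}\cup[4,\infty]$ if $\kappa(G)>1$.
\end{itemize}
Here $\kappa(G)\in[1,\infty]$ is an explicit arithmetic invariant. Its value also determines how far apart the lower and upper indices have to be.

\begin{remark}
Here is the intuition. The index is decided by the volume growth of the balls of a translation-invariant pseudometric on the dual group. Linear growth corresponds to the index $4$. By Kneser's addition theorem, a ball can grow more slowly than linearly only while it resembles a subgroup. An index in $(2,4)$ therefore requires nested subgroups of almost every logarithmic size, and $\kappa(G)=1$ says that they exist.
\end{remark}

\section{Main results}

We write groups additively. Fix a Haar measure $m$ on $G$, and give the dual group $G^*$ the Haar measure $\mathrm d\chi$ for which Plancherel's identity holds. The norm of $L^2(G)$ is $\|\cdot\|$, and that of $L^k(\P)$ is $\|\cdot\|_k$.

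Let $X$ be a L\'evy process on $G$ with generator $\mathscr L$, semigroup $P_t$ and exponent $\Psi$, so that $\E\chi(X_t)=e^{-t\Psi(\chi)}$. As in \cite{KK}, we impose Dalang's condition
\begin{equation}\tag{D}\label{D}
\Upsilon(\beta):=\int_{G^*}\frac{\mathrm d\chi}{\beta+2\Re\Psi(\chi)}<\infty\qquad(\beta>0).
\end{equation}
Then $X_t$ has a bounded density $p_t$, jointly continuous for $t>0$. The function $\bar p(t):=\|p_t\|^2$ is nonincreasing, and $\Upsilon$ is its Laplace transform \cite[Section 5]{KK}.

Throughout, $\sigma$ is Lipschitz, $u_0\in L^2(G)$ is nonrandom, and either $G$ is compact or $\sigma(0)=0$. By \cite[Theorem 2.1]{KK}, there is a unique $L^2(G)$-valued solution of
\begin{equation}\label{mild}
u_t(x)=(P_tu_0)(x)+\lambda\int_{(0,t)\times G}p_{t-s}(y-x)\,\sigma(u_s(y))\,\xi(\mathrm ds\,\mathrm dy)
\end{equation}
such that $\E\|u_t\|^2$ grows at most exponentially in $t$. For $t>0$ and $k>1$, put
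\[
\En_{t,k}(\lambda):=\bigl(\E\|u_t\|^k\bigr)^{1/k},\qquad
\el:=\liminf_{\lambda\to\infty}\frac{\log\log\En_{t,k}(\lambda)}{\log\lambda},\qquad
\eu:=\limsup_{\lambda\to\infty}\frac{\log\log\En_{t,k}(\lambda)}{\log\lambda}.
\]
The energy and the indices of \cite{KK} are the case $k=2$, and we write $\En_t:=\En_{t,2}$.

Let $\ell_\infty$ and $L_\infty$ be the lower and upper limits of $|\sigma(z)/z|$ as $|z|\to\infty$. Let $I_\sigma$ be the convex hull of the zeros of $\sigma$; it may be empty. We replace the cone condition by
\begin{equation}\tag{N}\label{N}
\ell_\infty>0\qquad\text{and}\qquad m\{x:u_0(x)\notin I_\sigma\}>0.
\end{equation}
The cone condition implies \eqref{N} whenever $u_0\ne0$.

\begin{definition}
Let $G$ be totally disconnected and not discrete. Choose a compact open subgroup $U$, and let $U_p$ be its Sylow $p$-subgroup. Set $\kappa(G):=1$ if some $U_p$ is infinite. Otherwise infinitely many $U_p$ are nontrivial, and we set
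\[
\kappa(G):=1+\limsup_{p\to\infty,\ U_p\ne0}\ \frac{\log p}{\log Q_p},\qquad\text{where } Q_p:=\prod_{q<p}|U_q|
\]
and $p,q$ run over the primes.
\end{definition}

Any two compact open subgroups are commensurable, so the choice of $U$ does not matter.

\begin{theorem}[Classification]\label{th:class}
Under \eqref{D} and \eqref{N}, the pair $(\el,\eu)$ does not depend on $t>0$, $k>1$, $\sigma$ or $u_0$. As $X$ ranges over the L\'evy processes on $G$ that satisfy \eqref{D}, the pairs that occur are exactly the following.
\begin{enumerate}
\item[(a)] If $G$ is not metrizable, or $\dim G\ge2$: none, because \eqref{D} always fails.
\item[(b)] If $G$ is discrete: $\el=\eu=2$.
\item[(c)] If $G$ is metrizable and $\dim G=1$: all pairs with $4\le\el\le\eu\le\infty$.
\item[(d)] If $G$ is metrizable, nondiscrete and $\dim G=0$: all pairs with $2\le\el\le\eu\le\infty$, subject to the single restriction that
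\begin{equation}\label{cross}
\frac{4-\el}{\el-2}\ \ge\ \kappa(G)\,\frac{4-\eu}{\eu-2}\qquad\text{whenever }2<\el\le\eu<4.
\end{equation}
\end{enumerate}
\end{theorem}

Setting $\el=\eu$ gives the list in the Introduction. The probabilistic input is the next theorem. Since $\Upsilon$ is continuous and decreases strictly to $0$, we can define
\[
\Lambda(\lambda):=\Upsilon^{-1}(\lambda^{-2})\qquad\text{for all large }\lambda.
\]

\begin{theorem}[Rate of excitation]\label{th:rate}
Fix $t>0$ and $k>1$, and let $k_-:=\min(k-1,1)$ and $k_+:=\max(k-1,1)$.
\begin{enumerate}
\item[(i)] If $L>\lip$, then $2\log\En_{t,k}(\lambda)\le t\Lambda(L\lambda\sqrt{k_+})$ for all large $\lambda$. It is enough that $L>L_\infty$ when $G$ is compact, and also when $k\le2$ and $u_0\in L^1(G)$.
\item[(ii)] If \eqref{N} holds and $0<\ell<\ell_\infty$, then $2\log\En_{t,k}(\lambda)\ge t\Lambda(\ell\lambda\sqrt{k_-})$ for all large $\lambda$.
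\end{enumerate}
\end{theorem}

For the second moment and asymptotically linear $\sigma$, the two bounds meet.

\begin{theorem}[Exact asymptotics]\label{th:exact}
Suppose that $|\sigma(z)/z|\to c\in(0,\infty)$ as $|z|\to\infty$, and that $u_0\in L^1(G)\cap L^2(G)$. If \eqref{N} fails, then $\En_t(\lambda)$ is bounded uniformly in $t$ and $\lambda$. If \eqref{N} holds, then for every $t>0$,
\begin{equation}\label{exact}
\lim_{\lambda\to\infty}\lambda^2\,\Upsilon\Bigl(\frac2t\log\En_t(\lambda)\Bigr)=\frac1{c^2},
\end{equation}
and the following statements hold, with $1/0:=\infty$.
\begin{enumerate}
\item[(i)] $\lambda^{-2}\log\En_t(\lambda)\to c^2t/(2m\{0\})$. This limit is finite if and only if $G$ is discrete.
\item[(ii)] Let $\dim G=1$. If $G$ is not a Lie group, then $\lambda^{-4}\log\En_t(\lambda)\to\infty$. If $G$ is a Lie group, then
\[
\lambda^{-4}\log\En_t(\lambda)\to\frac{c^4t}{16\nu},
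\]
where $\nu\,\partial_x^2$ is the Gaussian part of $\mathscr L$ in the local coordinate in which $m$ is Lebesgue measure.
\end{enumerate}
\end{theorem}

If $\sigma$ is bounded and $G$ is compact, then $\En_t(\lambda)=O(\lambda)$ by \cite[Proposition 2.3]{KK}. The noncompact case is left open there. It turns out to depend on the tail of $u_0$.

\begin{proposition}\label{pr:bdd}
Let $G$ be noncompact and $\sigma$ bounded.
\begin{enumerate}
\item[(i)] If $u_0\in L^1(G)\cap L^2(G)$, then $\En_t(\lambda)=O(\lambda)$ for every $t>0$.
\item[(ii)] Suppose $\ell_0:=\liminf_{z\to0}|\sigma(z)/z|>0$. Then there is a nonnegative $u_0\in L^2(G)$ such that, for all $t>0$ and $0<\ell<\ell_0$, we have $2\log\En_t(\lambda)\ge t\Lambda(\ell\lambda)$ for all large $\lambda$.
\end{enumerate}
\end{proposition}

\begin{remark}
Part (ii) shows that $u_0\in L^1(G)$ cannot be dropped from the last clause of Theorem \ref{th:rate}(i). The range $k>1$ cannot be enlarged either. Indeed, if $G$ is discrete, $\sigma(0)=0$ and $u_0\in L^1(G)$, then $\E\|u_t\|$ is bounded in $\lambda$ by Lemma \ref{lem:comp}(c). We do not identify the exact constant in the rate when $k\ne2$.
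\end{remark}

Below, $C$ is a finite constant that may change from line to line.

\section{Analysis on the dual group}\label{sec:dual}

We use the following standard facts \cite{HR,Morris}. The group $G$ has an open subgroup $G'\cong\R^n\times U$ with $U$ compact. Its dual is
\[
\Gamma:=(G')^*\cong\R^n\times D,\qquad D:=U^*\text{ discrete}.
\]
The topological dimension of $G$ is $n$ plus the torsion-free rank of $D$. It vanishes if and only if $G$ is totally disconnected. Moreover, $G$ is metrizable if and only if $D$ is countable, and $G$ is a Lie group if and only if $D$ is finitely generated. The restriction map $G^*\to\Gamma$ is open and onto, and has a compact kernel. It sends $\mathrm d\chi$ to the Haar measure dual to $m|_{G'}$.

For any L\'evy process on $G$, define
\[
d(\chi):=\min\bigl\{\sqrt{2\Re\Psi(\zeta)}:\ \zeta\in G^*,\ \zeta|_{G'}=\chi\bigr\}\qquad(\chi\in\Gamma).
\]

\begin{lemma}\label{lem:d}
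The function $d$ is even, subadditive and continuous, and $d(0)=0$. Moreover,
\begin{equation}\label{Ups-d}
\Upsilon(\beta)=(1+o(1))\int_\Gamma\frac{\mathrm d\chi}{\beta+d(\chi)^2}\qquad\text{as }\beta\to\infty,
\end{equation}
where the two sides are finite or infinite together.
\end{lemma}

\begin{proof}
We have $\sqrt{2\Re\Psi(\zeta)}=\lim_{t\downarrow0}t^{-1/2}\|1-\zeta(X_t)\|_2$. So this continuous function is even and subadditive, and these properties pass to the quotient $\Gamma$. If $C$ is its maximum on the compact kernel, then
\[
d(\zeta|_{G'})\le\sqrt{2\Re\Psi(\zeta)}\le d(\zeta|_{G'})+C.
\]
Finally, $(\beta+(d+C)^2)/(\beta+d^2)\to1$ uniformly in $d\ge0$.
\end{proof}

If $\dim G=1$, then $\Gamma$ has an open subgroup $\Gamma_0$, which we identify with $\R$ or $\Z$, such that $\Gamma/\Gamma_0$ is a torsion group. The index $[\Gamma:\Gamma_0]$ is finite if and only if $G$ is a Lie group.

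\begin{lemma}\label{lem:dim}
If \eqref{D} holds, then $G$ is metrizable and $\dim G\le1$. If $\dim G=1$, then $\liminf_{\beta\to\infty}\sqrt\beta\,\Upsilon(\beta)$ is positive, and it is infinite unless $G$ is a Lie group.
\end{lemma}

\begin{proof}
Each coset of $\R^n$ contributes a positive amount to the integral in \eqref{Ups-d}, so $D$ is countable. If $\dim G\ge2$, then $\Gamma$ has an open subgroup $\R^n\times\Z^r$ with $n+r\ge2$. Subadditivity gives $d(z)\le C(1+|z|)$ there, and the integral diverges.

Let $\dim G=1$. For $z\in\Gamma_0$ we have $d(\chi+z)\le d(\chi)+C(1+|z|)$. Hence
\[
\liminf_{\beta\to\infty}\sqrt\beta\int_{\chi+\Gamma_0}\frac{\mathrm d\zeta}{\beta+d(\zeta)^2}\ge c_0
\]
for some $c_0>0$ that does not depend on $\chi$. Now sum over the cosets.
\end{proof}

The function $\beta\Upsilon(\beta)$ is nondecreasing, and therefore so is $\Lambda(\lambda)/\lambda^2$. Thus
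\begin{equation}\label{scale}
\liminf_{\lambda\to\infty}\lambda^{-2}\Lambda(\lambda)>0,\qquad\Lambda(b\lambda)\ge b^2\Lambda(\lambda)\quad(b\ge1).
\end{equation}
Define $1\le\al\le\au\le\infty$ by
\[
\frac1{\al}:=\limsup_{\beta\to\infty}\frac{\log(\beta\Upsilon(\beta))}{\log\beta},\qquad
\frac1{\au}:=\liminf_{\beta\to\infty}\frac{\log(\beta\Upsilon(\beta))}{\log\beta}.
\]
Both equal $\alpha$ for a symmetric $\alpha$-stable process on $\R$. Substituting $\beta=\Lambda(\lambda)$ gives
\begin{equation}\label{alpha-e}
\liminf_{\lambda\to\infty}\frac{\log\Lambda(\lambda)}{\log\lambda}=\frac2{1-1/\au},\qquad
\limsup_{\lambda\to\infty}\frac{\log\Lambda(\lambda)}{\log\lambda}=\frac2{1-1/\al}.
\end{equation}

\section{Some examples}

\begin{example}[The real line]
Let $\Psi(z)=|z|^\alpha$ with $1<\alpha\le2$. Then $\Upsilon(\beta)=A\beta^{1/\alpha-1}$, where $1/A=2^{1/\alpha}\alpha\sin(\pi/\alpha)$. So \eqref{exact} reads
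\[
\log\E\|u_t\|^2\sim t\,(Ac^2\lambda^2)^{\alpha/(\alpha-1)}.
\]
This applies, for instance, to $\sigma(z)=(|z|-1)_+$, as soon as $u_0\in L^1\cap L^2$ and $|u_0|>1$ on a set of positive measure.
\end{example}

\begin{example}[Solenoids]
The dual of the discrete group $\Z[1/2]$ is compact, connected, metrizable and one-dimensional. Every index in $[4,\infty]$ occurs on it. It is not a Lie group, so $\Lambda(\lambda)/\lambda^4\to\infty$ even when the index is $4$. It is also not locally connected, a property that the proof of the compact case in \cite{KK} uses and Lemma \ref{lem:dim} does not.
\end{example}

\begin{example}[Groups without a gap]
We have $\kappa(G)=1$ for the $p$-adic numbers, for $(\Z/2\Z)^{\mathbf N}$, and for the product of $\Z/p\Z$ over all primes. Every pair $2\le\el\le\eu\le\infty$ occurs on each of them.
\end{example}

\begin{example}[Sparse primes]
Let $G=\prod_n\Z/p_n\Z$ for primes $p_1<p_2<\cdots$. If $\log p_n\sim b^n$ with $b>1$, then $\kappa(G)=b$. When $b=2$, for instance, $\el=3$ forces $\eu\ge10/3$, and equality is possible. If $\log p_n\sim n!$, then $\kappa(G)=\infty$, and $\el>2$ forces $\eu\ge4$.
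\end{example}

\section{Moment inequalities and comparison}

In this section we may assume that $G$ is second countable. Indeed, $G$ is metrizable by Lemma \ref{lem:dim}. If $G$ is not compact, then $u_0$ and all the $p_t$ vanish off some open $\sigma$-compact subgroup. So does $u$, because $\sigma(0)=0$.

Let $*$ denote convolution in time. Since $\Upsilon(\infty)=0$, the kernel $r:=\sum_{j\ge1}(C\bar p)^{*j}$ is locally integrable for every $C$. By \emph{Gronwall's lemma} we mean the resulting fact that a locally bounded $F$ with $F\le\varepsilon+C\bar p*F$ satisfies $F\le\varepsilon+r*\varepsilon$.

For a fixed $k>1$, put
\[
f_t(x):=\|u_t(x)\|_k^2,\qquad g_t(x):=\|\sigma(u_t(x))\|_k^2.
\]
Minkowski's inequality in $L^{k/2}(\P)$ reverses its direction when $k\le2$. Hence
\begin{equation}\label{mink}
\En_{t,k}^2\le\int f_t\dd m\quad(k\ge2),\qquad\En_{t,k}^2\ge\int f_t\dd m\quad(k\le2).
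\end{equation}
The next lemma rests on a continuous-time form of the sharp martingale smoothness and convexity inequalities in $L^k$; compare \cite{Rio,RX}. For linear $\sigma$, the factor $k-1$ also comes from hypercontractivity, as in \cite{Le}.

\begin{lemma}\label{lem:mom}
If $k\ge2$, then for every $t>0$ and almost every $x$,
\begin{equation}\label{mom}
f_t(x)\le|(P_tu_0)(x)|^2+(k-1)\lambda^2\int_0^t\!\!\int_Gp_s(y)^2g_{t-s}(x+y)\,m(\mathrm dy)\dd s.
\end{equation}
If $1<k\le2$, then the reverse inequality holds.
\end{lemma}

\begin{proof}
For almost every $x$, formula \eqref{mild} exhibits $u_t(x)$ as the final value of a continuous $L^2$-martingale $(M_r)_{r\le t}$. Here $M_0=(P_tu_0)(x)$ and
\[
\frac{\mathrm d\langle M\rangle_r}{\mathrm dr}=A_r:=\lambda^2\int_Gp_{t-r}(y-x)^2\sigma(u_r(y))^2\,m(\mathrm dy).
\]
Let $\varphi(z):=(\varepsilon+z^2)^{k/2}$ and $a(r):=\E\varphi(M_r)$. If $k\le2$, then $\varphi''$ is bounded and $\varphi''\ge k(k-1)\varphi^{1-2/k}$. It\^o's formula and the reverse H\"older inequality give
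\[
a'(r)\ge\tfrac12k(k-1)\,\E\bigl[\varphi(M_r)^{1-2/k}A_r\bigr]\ge\tfrac12k(k-1)\,a(r)^{1-2/k}\|A_r\|_{k/2}.
\]
That is, $(a^{2/k})'\ge(k-1)\|A_r\|_{k/2}$. Integrate, let $\varepsilon\downarrow0$, and apply the reverse Minkowski inequality to $A_r$.

If $k\ge2$, then each of these inequalities is reversed. In that case we first stop $M$ when it leaves a bounded interval, and finish by Fatou's lemma.
\end{proof}

For $k\ge2$, the same proof gives \eqref{mom} between consecutive Picard iterates. By induction and Fatou's lemma, $\int f_t\dd m$ is locally bounded in $t$. If $\sigma(0)=0$, then we obtain more precisely
\begin{equation}\label{apriori}
\int f_t\dd m\le B\|u_0\|^2,\qquad\|f_t\|_{L^\infty}\le B\|u_0\|_{L^\infty}^2,
\end{equation}
where $B$ does not depend on $u_0$ and is bounded for bounded $t$ and $\lambda$.

Comparison principles on the line go back to Mueller \cite{Mueller} and Shiga \cite{Shiga}. We need one on a general group, and prove it by the familiar method of smoothing the noise.

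\begin{lemma}\label{lem:comp}
The following hold for every $t>0$, with the pointwise inequalities understood $\P\times m$-almost everywhere.
\begin{enumerate}
\item[(a)] If $\tilde u$ is the solution started from $\tilde u_0\ge u_0$, then $\tilde u_t\ge u_t$.
\item[(b)] If $\sigma(a)=\sigma(b)=0$ and $a\le u_0\le b$, then $a\le u_t\le b$.
\item[(c)] If $\sigma(0)=0$, then $\E\|u_t\|_{L^1}\le\|u_0\|_{L^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the cylindrical Wiener process on $L^2(G)$ defined by $\xi$, and let $M_\phi$ be multiplication by $\phi$. The stochastic integral in \eqref{mild} is $\int_0^tP_{t-s}M_{\sigma(u_s)}\dd W_s$, and $\|P_sM_\phi\|_{\rm HS}^2=\bar p(s)\|\phi\|^2$.

\emph{Step 1 (smoothing).} Let $\rho_n\in C_c(G)$ be even probability densities whose supports shrink to $0$, and let $C_n$ be convolution with $\rho_n$. Let $u^n$ solve
\[
u^n_t=P_tu_0+\lambda\int_0^tP_{t-s}M_{\sigma(u^n_s)}C_n\dd W_s.
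\]
The $C_n$ are self-adjoint contractions that converge strongly to the identity. So Picard iteration applies, and $\|T(C_n-I)\|_{\rm HS}\to0$ for every Hilbert--Schmidt operator $T$. Thus $F_n(t):=\E\|u_t^n-u_t\|^2$ satisfies
\[
F_n\le\varepsilon_n+2\lambda^2\lip^2\,\bar p*F_n,
\]
where $\varepsilon_n\to0$ pointwise and boundedly on bounded intervals. By Gronwall's lemma, $F_n(t)\to0$.

\emph{Step 2 (splitting).} Fix $n$ and $h>0$. For each $x$, the process
\[
B_s(x):=\int_{(0,s)\times G}\rho_n(y-x)\,\xi(\mathrm dr\,\mathrm dy)
\]
is a multiple of a Brownian motion. Starting from $v_0=u_0$, solve the scalar equations $\mathrm dv_s(x)=\lambda\sigma(v_s(x))\dd B_s(x)$ on each interval $[jh,(j+1)h)$, and put $v_{jh}:=P_hv_{jh-}$ for $j\ge1$. With $[s]:=h\lfloor s/h\rfloor$, we have
\[
v_t=P_{[t]}u_0+\lambda\int_0^tP_{[t]-[s]}M_{\sigma(v_s)}C_n\dd W_s.
\]
Now $\|M_\phi C_n\|_{\rm HS}=\|\phi\|\,\|\rho_n\|$, and $(P_s)$ is a strongly continuous contraction semigroup. Dominated convergence and the classical Gronwall inequality give $\E\|v_t-u^n_t\|^2\to0$ as $h\downarrow0$.

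\emph{Step 3.} A scalar equation with a Lipschitz coefficient preserves order and fixes the zeros of $\sigma$. If $\sigma(0)=0$, then its solution is a martingale that keeps its sign, so $\E|v_s(x)|$ is constant between grid times. The operator $P_h$ preserves order and constant bounds, and it contracts $L^1(G)$. Hence (a)--(c) hold for $v$. They survive both limits, by Fatou's lemma in the case of (c).
\end{proof}

\section{Proof of Theorem \ref{th:rate}: The upper bound}

By Jensen's inequality we may assume $k\ge2$. Let $F(s):=\int f_s\dd m$. In each case of part (i) there are $L_1<L$ and $C$, independent of $s$ and $\lambda$, such that
\[
\int g_s\dd m\le L_1^2F(s)+C.
\]
Indeed, if $G$ is compact, use $\sigma(z)^2\le L_1^2z^2+C$. If $G$ is not compact and $L>\lip$, use $|\sigma(z)|\le\lip|z|$. In the remaining case $k=2$, $u_0\in L^1(G)$ and $\sigma(0)=0$, and we combine $\sigma(z)^2\le L_1^2z^2+C|z|$ with Lemma \ref{lem:comp}(c).

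Integrating \eqref{mom} over $G$ gives $F\le\|u_0\|^2+(k-1)\lambda^2\,\bar p*(L_1^2F+C)$. Choose $L_2\in(L_1,L)$ and let $\beta:=\Lambda(L_2\lambda\sqrt{k-1})$, so that $(k-1)\lambda^2\Upsilon(\beta)=L_2^{-2}$. The finite number $A:=\sup_{s\le t}e^{-\beta s}F(s)$ then satisfies
\[
A\le\|u_0\|^2+L_2^{-2}(L_1^2A+C).
\]
So $A$ is bounded uniformly in $\lambda$, and $\En_{t,k}^2\le Ce^{\beta t}$ by \eqref{mink}. By \eqref{scale}, replacing $L_2$ with $L$ absorbs the constant when $\lambda$ is large.\qed

\section{Proof of Theorem \ref{th:rate}: The lower bound}

Without the cone condition, $\sigma(z)^2$ exceeds a multiple of $z^2$ only up to an additive constant, and constants need not be integrable on $G$. We therefore work with an integrable weight. The following lemma shows that this costs nothing to leading order.

\begin{lemma}\label{lem:loc}
Let $V$ be a compact neighborhood of $0$, let $\delta>0$, and put $\bar p_V(s):=\int_Vp_s^2\dd m$. Then
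\[
\int_0^\delta e^{-\beta s}\bar p_V(s)\dd s\sim\Upsilon(\beta)\qquad\text{as }\beta\to\infty.
\]
\end{lemma}

\begin{proof}
Let $0<\eta<\delta$. Since $\bar p$ is nonincreasing, $\int_\eta^\infty e^{-\beta s}\bar p(s)\dd s\le e^{-\beta\eta}\Upsilon(\beta)$. The Chapman--Kolmogorov equation and the Cauchy--Schwarz inequality give $\sup p_s\le\bar p(s/2)$. So $\bar p(s)-\bar p_V(s)\le\bar p(s/2)\,\P\{X_s\notin V\}$, and
\[
\int_0^\eta e^{-\beta s}\bigl(\bar p(s)-\bar p_V(s)\bigr)\dd s\le2\Upsilon(\beta)\sup_{s\le\eta}\P\{X_s\notin V\}.
\]
Let $\beta\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}(ii)]
By Jensen's inequality we may assume $1<k\le2$. Choose $\ell_1\in(\ell,\ell_\infty)$ and $\theta\in(0,1)$ with $\theta^2\ell_1\ge\ell$. The constants $C$, $c_0$, $c_1$ and $\delta$ below do not depend on $\lambda$.

After replacing $u$ by $-u$ if necessary, \eqref{N} provides $z_1$ such that $\sigma$ has no zero in $[z_1,\infty)$ and $m\{u_0>z_1\}>0$. Since $\ell_\infty>0$, there is $c_1>0$ with
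\begin{equation}\label{minor}
|\sigma(z)|\ge c_1(z-z_1)_+\qquad(z\in\R).
\end{equation}

\emph{Step 1 (the weight).} Choose a compact symmetric neighborhood $V$ of $0$ that meets $\{u_0>z_1\}$ in a set of positive measure. Write $nV$ for the $n$-fold sumset, with $0V=\{0\}$. Put $w(x):=\theta^n$, where $n$ is the least integer with $x\in nV$, and $w(x):=0$ if there is none. Then
\begin{equation}\label{weight}
w(x-y)\ge\theta w(x)\qquad(x\in G,\ y\in V).
\end{equation}
There is a finite set $E$ with $V+V\subset E+V$. Hence $nV\subset(n-1)E+V$ and $m(nV)\le n^{|E|}m(V)$ for $n\ge1$. So $w$ is integrable. Define
\[
\Phi(s):=\int_Gw\,g_s\dd m.
\]

\emph{Step 2 (small times).} We have $\E u_s=P_su_0$. So \eqref{minor} and Jensen's inequality give $g_s\ge c_1^2(P_su_0-z_1)_+^2$. Since $P_su_0\to u_0$ in $L^2(G)$, there are $c_0>0$ and $0<\delta\le(1-\theta)t$ such that
\begin{equation}\label{seed}
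\Phi(s)\ge2c_0\qquad(0\le s\le\delta).
\end{equation}

\emph{Step 3 (renewal).} Take $\ell_2\in(\ell_1,\ell_\infty)$. Then $\ell_2|z|\le|\sigma(z)|+C$, and the triangle inequality in $L^k(\P)$ yields $g_r\ge\ell_1^2f_r-C$. Lemma \ref{lem:mom} and \eqref{weight} now show that, for $r\ge\delta$,
\[
\Phi(r)\ge\mu\int_0^\delta\bar p_V(s)\,\Phi(r-s)\dd s-C,\qquad\mu:=\theta(k-1)\ell_1^2\lambda^2.
\]
Let $\beta:=\Lambda(\theta\ell_1\lambda\sqrt{k-1})$, so that $\mu\Upsilon(\beta)=1/\theta>1$. By Lemma \ref{lem:loc}, all large $\lambda$ satisfy
\[
\mu\int_0^\delta e^{-\beta s}\bar p_V(s)\dd s\ge1\qquad\text{and}\qquad\mu c_0\int_0^\delta\bar p_V(s)\dd s\ge C+c_0.
\]
It follows that $\Delta(r):=\Phi(r)-c_0-c_0e^{\beta(r-\delta)}$ obeys
\[
\Delta(r)\ge\mu\int_0^\delta\bar p_V(s)\,\Delta(r-s)\dd s\qquad(r\ge\delta).
\]
Also $\Delta\ge0$ on $[0,\delta]$, by \eqref{seed}. So the negative part satisfies $\Delta_-\le\mu\,\bar p*\Delta_-$, and it vanishes by Gronwall's lemma. In particular, $\Phi(t)\ge c_0e^{\theta\beta t}$.

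Finally, $g_t\le C(1+f_t)$, so $\Phi(t)\le C(1+\En_{t,k}^2)$ by \eqref{mink}. By \eqref{scale} we have $\theta\beta\ge\theta^{-1}\Lambda(\ell\lambda\sqrt{k-1})$. The factor $\theta^{-1}>1$ absorbs the constants when $\lambda$ is large.
\end{proof}

\section{Proof of Proposition \ref{pr:bdd}}

For (i), note that $\sigma(z)^2\le C|z|$. The It\^o isometry and Lemma \ref{lem:comp}(c) give
\[
\En_t(\lambda)^2\le\|u_0\|^2+C\lambda^2\|u_0\|_{L^1}\int_0^t\bar p(s)\dd s.
\]

For (ii), we build $u_0$ out of pieces that are so low that they feel only the slope of $\sigma$ at zero. Let $\phi$ be the squared modulus of the inverse Fourier transform of a nonzero element of $C_c(G^*)$. Then $0\le\phi\in L^1(G)\cap C_0(G)$, and $\hat\phi$ has compact support. Let $b$ be the maximum of $2\Re\Psi$ on that support.

Since $G$ is not compact, a sum of $N$ sufficiently distant translates of $\phi$ has supremum at most $2\sup\phi$ and norm at least $\sqrt N\|\phi\|$. By rescaling such sums, we obtain functions $v_n\ge0$ with
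\[
\|v_n\|=n^{-2},\qquad\|P_sv_n\|^2\ge e^{-bs}n^{-4}\quad(s\ge0),
\]
and with $\eta_n:=\sup v_n$ as small as we please. Put $u_0:=\sum_nv_n$, and let $u^n$ be the solution started from $v_n$. Lemma \ref{lem:comp}(a) gives $0\le u^n\le u$.

Let $\ell_n:=(1-1/n)\ell_0$. There is $K_n<\infty$ with $\sigma(z)^2\ge\ell_n^2z^2-K_nz^4$ for all $z$. By \eqref{apriori} with $k=4$,
\[
\E\int|u^n_s|^4\dd m\le B_n^2\eta_n^2n^{-4}\qquad(s,\lambda\le n),
\]
where $B_n$ does not depend on $v_n$. Hence, if $\eta_n$ is chosen small enough, then $F(s):=\E\|u_s^n\|^2$ satisfies
\[
F(s)\ge\tfrac12e^{-bt}n^{-4}+\ell_n^2\lambda^2(\bar p*F)(s)\qquad(s\le t\le n,\ \lambda\le n).
\]
Let $\beta:=\Lambda(\ell_n\lambda)$. Because $\bar p$ is nonincreasing,
\[
e^{\beta s}=\ell_n^2\lambda^2\int_0^\infty\bar p(r)e^{\beta(s-r)}\dd r\le1+\ell_n^2\lambda^2\int_0^s\bar p(r)e^{\beta(s-r)}\dd r.
\]
Gronwall's lemma therefore gives $\En_t(\lambda)^2\ge F(t)\ge\frac12e^{-bt}n^{-4}e^{\beta t}$. Take $n=\lceil\lambda\rceil$ and use \eqref{scale}.\qed

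\section{An arithmetic obstruction}\label{sec:arith}

In this section $G$ is metrizable, nondiscrete and totally disconnected. Thus $\Gamma=D$ is a countably infinite torsion group, and its Haar measure is a multiple of counting measure. The $p$-primary component $D_p$ is dual to $U_p$, so the two have the same order when either is finite.

We use Kneser's theorem \cite{Kneser} in the following form; see \cite[Chapter 4]{Nathanson}. If $A$ is a finite nonempty subset of an Abelian group, and $H$ is the stabilizer of the $j$-fold sumset $jA$, then
\begin{equation}\label{kneser}
|jA|\ge j|A|-(j-1)|H|.
\end{equation}

\begin{proposition}\label{pr:obstr}
If \eqref{D} holds and $2<\al\le\au<\infty$, then $\au-2\ge\kappa(G)(\al-2)$.
\end{proposition}

\begin{proof}
We may assume that every $D_p$ is finite, since otherwise $\kappa(G)=1$. Fix $a\in(1/\al,1/2)$, and put $N(r):=|\{d\le r\}|$. By \eqref{Ups-d},
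\begin{equation}\label{Nbound}
N(r)\le Cr^2\Upsilon(r^2)\le r^{2a}\qquad\text{for all large }r.
\end{equation}
For a large prime $p$, let $\rho=\rho_p$ be the least radius such that $\{d\le\rho\}$ contains a subgroup of prime order at least $p$. Let $h=h_p$ be the largest order of a subgroup contained in $\{d<\rho\}$. Balls are finite, so $\rho\to\infty$ as $p\to\infty$. Hence $h\to\infty$ as well.

By Cauchy's theorem, every prime factor of $h$ is less than $p$. So the sum of the two subgroups just mentioned is direct. That sum lies in $\{d\le2\rho\}$. Consequently,
\begin{equation}\label{hp}
h\le Q_p,\qquad ph\le(2\rho)^{2a}.
\end{equation}

We claim that
\begin{equation}\label{linear}
N(r)\le h+2r\rho^{2a-1}\qquad\text{for all }r>0.
\end{equation}
For $r\ge\rho/2$ this follows from \eqref{Nbound}, because $2a<1$. For $r<\rho/2$, let $j$ be the largest integer with $jr<\rho$, so that $j\ge\rho/(2r)$. Put $A:=\{d\le r\}$. Then $0\in jA\subset\{d<\rho\}$. The stabilizer of $jA$ is contained in $jA$, so its order is at most $h$. Now \eqref{kneser} gives $N(r)\le h+N(\rho)/j$, which proves \eqref{linear}.

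By \eqref{linear},
\[
\sum_{\chi\in D}\frac{\beta}{\beta+d(\chi)^2}=\int_0^\infty\frac{2\beta r\,N(r)}{(\beta+r^2)^2}\dd r\le h+\pi\sqrt\beta\,\rho^{2a-1}.
\]
Thus $\beta_p:=h^2\rho^{2-4a}$ satisfies $\beta_p\Upsilon(\beta_p)\le Ch$. Together with \eqref{hp}, this gives
\[
\au\ge\limsup_{p\to\infty}\frac{\log\beta_p}{\log h_p}\ge2+\Bigl(\frac1a-2\Bigr)\limsup_{p\to\infty}\Bigl(1+\frac{\log p}{\log h_p}\Bigr)\ge2+\Bigl(\frac1a-2\Bigr)\kappa(G).
\]
Let $a\downarrow1/\al$.
\end{proof}

The converse will use a chain of subgroups that realizes $\kappa(G)$.

\begin{lemma}\label{lem:chain}
There are finite subgroups $\{0\}=H_0\subset H_1\subset\cdots$ with union $D$ such that each index $[H_n:H_{n-1}]$ is prime, and $y_n:=\log|H_n|$ satisfies $\limsup_ny_{n+1}/y_n=\kappa(G)$.
\end{lemma}

\begin{proof}
A step of prime index $p$ has $y_{n+1}/y_n=1+(\log p)/y_n$. If every $D_p$ is finite, adjoin these components in increasing order of $p$, one step at a time. Among the steps of index $p$, the first has the largest ratio, and there $y_n=\log Q_p$.

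Suppose that some $D_q$ is infinite, so that a step of index $q$ is always available. Enumerate $D$ as $\chi_1,\chi_2,\dots$. At stage $j$, first take steps of index $q$ until $y_n\ge j\log(\text{order of }\chi_j)$. Then adjoin $\chi_j$ by steps of prime index. The ratios tend to $1$.
\end{proof}

\section{L\'evy processes with prescribed indices}

Here $G$ is metrizable and nondiscrete, and $\dim G\le1$. By an \emph{exponent} we mean a real, continuous, negative definite function $\psi$ on $\Gamma$ with $\psi(0)=0$. For each exponent $\psi$ there is a symmetric L\'evy process on $G'\subset G$ with characteristic exponent $\psi/2$ \cite[Section 8]{BF}. Viewed as a process on $G$, it has $\Upsilon(\beta)=\int_\Gamma(\beta+\psi)^{-1}\dd\chi$.

Processes built from chains of subgroups appear in \cite{Evans,BBP}. We shall also need to control $\psi$ inside each cyclic quotient, and for that we use subordination.

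\begin{lemma}\label{lem:sub}
Let $\omega$ be an exponent. Let $f$ be continuous and nondecreasing on $[0,\infty)$, with $f(0)=0$ and $f(v)/v$ nonincreasing. Then there is an exponent $\psi$ with $\frac12f(\omega)\le\psi\le2f(\omega)$.
\end{lemma}

\begin{proof}
We have $f(v)\le f(s)(1+v/s)$ for all $v,s>0$. So the least concave majorant of $f$ lies between $f$ and $2f$. Write that majorant as $bv+\int\min(v,s)\,\mu(\mathrm ds)$, with $b\ge0$ and $\mu$ a measure on $(0,\infty)$. Replacing $\min(v,s)$ by $vs/(v+s)$ loses at most a factor $2$ and produces a Bernstein function that vanishes at $0$. Its composition with $\omega$ is an exponent \cite[Section 9]{BF}.
\end{proof}

A \emph{profile} is a function of the form
\[
T(y)=\int_0^y\max\bigl\{a(v),\,1+(1+v)^{-1/2}\bigr\}\dd v+J(y)\qquad(y\ge0),
\]
where $a$ is a step function with values in $[1,2]$. If $\dim G=1$, we require $J=0$. If $\dim G=0$, then $J$ may be any nonnegative nondecreasing function that is constant on each $[y_n,y_{n+1})$, with $y_n$ as in Lemma \ref{lem:chain}.

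\begin{proposition}\label{pr:constr}
For every profile $T$ there is a L\'evy process on $G$ that satisfies \eqref{D} and has
\[
\al=\liminf_{y\to\infty}T(y)/y,\qquad\au=\limsup_{y\to\infty}T(y)/y.
\]
\end{proposition}

\begin{proof}
For $s\ge1$ and $\beta\ge R(1)$, put
\[
R(s):=e^{T(\log s)},\qquad S(\beta):=\sup\{s:R(s)\le\beta\},\qquad\Upsilon_R(\beta):=\frac1\beta+\int_1^\infty\frac{\mathrm ds}{\beta+R(s)}.
\]
The upper and lower limits of $\log S(\beta)/\log\beta$ are the reciprocals of the lower and upper limits of $T(y)/y$. So it suffices to find an exponent for which
\begin{equation}\label{goal}
\beta\Upsilon(\beta)=S(\beta)\,\beta^{o(1)}.
\end{equation}

Write $S=S(\beta)$, and note that $S\le\beta$. For $s>S$, the lower bound on the slope of $T$ gives
\[
R(s)\ge\beta\,\frac sS\,\exp\Bigl\{2\sqrt{1+\log s}-2\sqrt{1+\log S}\Bigr\}.
\]
Hence $\beta\int_S^\infty\mathrm ds/R(s)\le S(\sqrt{1+\log S}+\frac12)$. Therefore, for large $\beta$,
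\begin{equation}\label{UR}
\tfrac12S(\beta)\le\beta\Upsilon_R(\beta)\le CS(\beta)\log\beta.
\end{equation}
In particular $\Upsilon_R$ is finite, and so it decreases to $0$.

\emph{Case 1: $\dim G=1$.} Since $\R$ is divisible and $\Gamma_0$ is open, the inclusion $\Gamma_0\subset\R$ extends to a continuous homomorphism $\tau:\Gamma\to\R$. Then $\tau^2$ is an exponent. Apply Lemma \ref{lem:sub} to it, with $f(v)=v$ on $[0,1]$ and $f(v)=R(\sqrt v)$ for $v\ge1$. This is allowed because $T'\le2$. Call the result $\psi_0$.

The map $\tau$ sends each coset of $\Gamma_0$ bijectively onto $\R$ or onto a translate of $\Z$. So the integral of $(\beta+\psi_0)^{-1}$ over a coset is at most $C\Upsilon_R(\beta)$, uniformly in the coset and in $\beta\ge1$. Over $\Gamma_0$ it is at least $\Upsilon_R(\beta)/C$.

The group $\Gamma/\Gamma_0$ is countable and torsion. Choose subgroups $\Gamma_0\subset\Gamma_1\subset\cdots$ with union $\Gamma$ and finite indices $c_j:=[\Gamma_j:\Gamma_0]$. Then choose $b_j\uparrow\infty$ so fast that
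\[
\log b_j\ge c_{j+2}\quad(j\ge0),\qquad c_{j+1}\Upsilon_R(b_j)\le2^{-j}\Upsilon_R(b_{j-1})\quad(j\ge1).
\]
The indicator of $\Gamma_j$ is the Fourier transform of the Haar probability measure on its annihilator. So the locally finite sum
\[
\psi:=\psi_0+\sum_{j\ge0}b_j\mathbf 1_{\Gamma\setminus\Gamma_j}
\]
is an exponent. It agrees with $\psi_0$ on $\Gamma_0$, and hence $\Upsilon\ge\Upsilon_R/C$.

Now let $b_j\le\beta<b_{j+1}$. The subgroup $\Gamma_{j+2}$ contributes at most $C\Upsilon_R(\beta)\log\beta$ to $\Upsilon(\beta)$. For $i\ge j+2$, the set $\Gamma_{i+1}\setminus\Gamma_i$ contributes at most $Cc_{i+1}\Upsilon_R(b_i)\le C2^{-i}\Upsilon_R(\beta)$. Together with \eqref{UR}, these bounds prove \eqref{D} and \eqref{goal}.

\emph{Case 2: $\dim G=0$.} Let $h_n:=|H_n|$, and let $q_n:=h_n/h_{n-1}$, a prime. Choose $x_n\in U$ that annihilates $H_{n-1}$ but not $H_n$. For $\chi\in H_n\setminus H_{n-1}$, write $\chi(x_n)=e^{2\pi ij/q_n}$ with $1\le|j|\le q_n/2$, and put
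\[
s(\chi):=h_{n-1}|j|\in[h_{n-1},h_n).
\]
Also put $s(0):=1$. If $h_{n-1}\le s<h_n$, then the number of $\chi$ with $s(\chi)\le s$ is $h_{n-1}\min\{1+2\lfloor s/h_{n-1}\rfloor,\,q_n\}$. Thus
\begin{equation}\label{count}
s\le|\{\chi:s(\chi)\le s\}|\le3s\qquad(s\ge1).
\end{equation}

Let $\mu_n$ be the uniform probability measure on the coset $x_n+H_n^\perp$, and consider the exponent $\omega_n:=q_n^2(1-\Re\hat\mu_n)$. It vanishes on $H_{n-1}$. On $H_n\setminus H_{n-1}$ it equals $2q_n^2\sin^2(\pi j/q_n)$, which lies between $j^2$ and $20j^2$. Define
\[
f_n(v):=\begin{cases}vR(h_{n-1})&\text{if }0\le v\le1,\\ R(h_{n-1}\sqrt v)&\text{if }1\le v<q_n^2,\\ R(h_n-)&\text{if }v\ge q_n^2.\end{cases}
\]
On $[y_{n-1},y_n)$, the profile has no jumps and has slope at most $2$. So Lemma \ref{lem:sub} applies to $\omega_n$ and $f_n$, and gives an exponent $\psi_n$. Put $\psi:=\sum_n\psi_n$; at each point this is a finite sum.

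Let $\chi\in H_n\setminus H_{n-1}$. Then $\frac12R(s(\chi))\le\psi_n(\chi)\le40R(s(\chi))$. The later terms vanish at $\chi$, and each earlier term is at most $2R(s(\chi))$. Since $s(\chi)\ge2^{n-1}$, we find that
\[
\tfrac12R(s(\chi))\le\psi(\chi)\le C\bigl(1+\log s(\chi)\bigr)R(s(\chi))\qquad(\chi\ne0).
\]
The first inequality and \eqref{count} give $\Upsilon\le C\Upsilon_R$. The second and \eqref{count} show that, for large $\beta$, at least $S(\beta)/2$ characters satisfy $\psi(\chi)\le C\beta\log\beta$. Hence $\beta\Upsilon(\beta)\ge S(\beta)/(C\log\beta)$. Again \eqref{D} and \eqref{goal} follow from \eqref{UR}.
\end{proof}

\section{Proofs of Theorems \ref{th:class} and \ref{th:exact}}

\begin{proof}[Proof of Theorem \ref{th:class}]
Theorem \ref{th:rate} and \eqref{alpha-e} give
\[
\el=\frac2{1-1/\au},\qquad\eu=\frac2{1-1/\al}.
\]
These depend only on $X$. Note that $\au-2=(4-\el)/(\el-2)$ and $\al-2=(4-\eu)/(\eu-2)$.

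Part (a) is contained in Lemma \ref{lem:dim}. If $G$ is discrete, then $G^*$ has finite measure and $\beta\Upsilon(\beta)$ is bounded. So \eqref{D} holds and $\al=\au=\infty$, which proves (b). If $\dim G=1$, then Lemma \ref{lem:dim} gives $\au\le2$, that is, $\el\ge4$. In case (d), Proposition \ref{pr:obstr} gives \eqref{cross}.

It remains to realize every pair $(\al,\au)=(\alpha_1,\alpha_2)$ with $1\le\alpha_1\le\alpha_2\le\infty$ that has not been excluded. By Proposition \ref{pr:constr}, we need a profile for which $T(y)/y$ has lower limit $\alpha_1$ and upper limit $\alpha_2$. Observe that
\[
T(y)=\int_0^ya(v)\dd v+J(y)+O(\sqrt y).
\]

If $\alpha_2\le2$, take $J=0$ and let $a$ alternate between $\alpha_1$ and $\alpha_2$ on the intervals $[j!,(j+1)!)$. This works in both dimensions, and it completes (c).

Now let $\dim G=0$ and $\alpha_2>2$. Choose a subsequence $0<z_1<z_2<\cdots$ of $(y_n)$ with $z_{j+1}\ge j^2z_j$. For $\gamma\in(0,\infty]$, let $J_\gamma:=\min(\gamma,j)\,z_j$ on $[z_j,z_{j+1})$ and $J_\gamma:=0$ on $[0,z_1)$. Then
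\[
\limsup_{y\to\infty}\frac{J_\gamma(y)}y=\gamma,\qquad\lim_{j\to\infty}\frac{J_\gamma(z_j-)}{z_j}=0.
\]
If $\alpha_1\le2$, take $a\equiv\alpha_1$ and $J=J_{\alpha_2-\alpha_1}$. If $\alpha_1=\infty$, take $a\equiv2$ and $J=y_{n+1}^2$ on $[y_n,y_{n+1})$.

Finally, if $2<\alpha_1<\infty$, take $a\equiv2$ and
\[
J(y):=\max\bigl\{(\alpha_1-2)\,y_{n+1},\ J_{\alpha_2-2}(y)\bigr\}\qquad(y_n\le y<y_{n+1}).
\]
Then $J(y)/y\ge\alpha_1-2$, and this value is approached just before the points $z_j$. By Lemma \ref{lem:chain},
\[
\limsup_{y\to\infty}J(y)/y=\max\bigl\{\kappa(G)(\alpha_1-2),\ \alpha_2-2\bigr\}.
\]
The right-hand side equals $\alpha_2-2$, either because $\alpha_2=\infty$ or because of \eqref{cross}. This completes (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
If \eqref{N} fails, then $I_\sigma=[a,b]$ for two zeros $a\le b$ of $\sigma$, and $a\le u_0\le b$. Lemma \ref{lem:comp}(b) gives $|u_t|\le B:=\max(|a|,|b|)$. So $\En_t^2\le B^2m(G)$ if $G$ is compact. Otherwise $\En_t^2\le B\|u_0\|_{L^1}$, by Lemma \ref{lem:comp}(c).

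Suppose that \eqref{N} holds, and let $0<\ell<c<L$. By Theorem \ref{th:rate},
\begin{equation}\label{sandwich}
\Lambda(\ell\lambda)\le\frac2t\log\En_t(\lambda)\le\Lambda(L\lambda)\qquad\text{for all large }\lambda.
\end{equation}
Apply $\Upsilon$ and let $\ell,L\to c$ to obtain \eqref{exact}.

By monotone convergence, $\beta\Upsilon(\beta)$ tends to the total mass of $G^*$, which is $1/m\{0\}$. So $\Lambda(\lambda)/\lambda^2\to1/m\{0\}$, and (i) follows from \eqref{sandwich}.

For (ii), note that $\Lambda(\lambda)/\lambda^4=\beta\Upsilon(\beta)^2$ when $\beta=\Lambda(\lambda)$. If $G$ is not a Lie group, then this tends to infinity by Lemma \ref{lem:dim}.

If $G$ is a Lie group, take $G'$ to be its identity component. This is $\R$ or a circle $\R/b\Z$, with Lebesgue measure. Then $\Gamma$ is $\R$ with the measure $\mathrm dz/(2\pi)$, or $(2\pi/b)\Z$ with mass $1/b$ at each point. The jumps of $X$ that leave $G'$ have finite rate, so the L\'evy--Khintchine formula gives $d(z)^2=2\nu z^2+o(z^2)$ as $|z|\to\infty$. By \eqref{Ups-d},
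\[
\lim_{\beta\to\infty}\sqrt\beta\,\Upsilon(\beta)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\mathrm dz}{1+2\nu z^2}=\frac1{\sqrt{8\nu}}\in(0,\infty].
\]
Thus $\Lambda(\lambda)/\lambda^4\to1/(8\nu)$, and (ii) follows from \eqref{sandwich}.
\end{proof}

\end{document}
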